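\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumerate}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\O}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}

\title{On polarized varieties of large degree\\ with respect to the $\Delta$-genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L$ be a nef and big line bundle of degree $d$ on a projective $n$-fold $X$.
We prove that either $h^0(L)\le \frac12(d+3\sqrt d)+n-1$, or $X$ carries a unique pencil of degree
$\delta<\frac12\sqrt d$ and $h^0(L)\le \frac d2+\frac d{2\delta}+\delta+n-1$.
Both bounds are sharp in every dimension, and nothing is assumed about the base locus of $|L|$.
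We then determine, for every value of Fujita's $\Delta$-genus, the structure of polarized manifolds
with $d>4\Delta+4$. Apart from $(\PP^2,\O(3))$, they are flat families of varieties of degree one over a curve.
\end{abstract}

\section{Introduction}
All varieties are integral and projective over $\CC$.

A theorem going back to Hartshorne \cite{hartshorne} says that a projective surface of sectional genus $g$
and degree $d>4g+4$ is ruled by lines, unless $(d,g)=(9,1)$.
Reid \cite{reid} and Xiao \cite{xiao} proved similar results for rulings by rational curves of higher degree.

Let $X$ be a variety of dimension $n\ge2$ and let $L$ be a nef and big line bundle on $X$.
The pair $(X,L)$ is \emph{polarized} if $L$ is ample. Its degree and its $\Delta$-genus are
$$d:=L^n,\qquad \Delta:=n+d-h^0(X,L).$$
Fujita's problem is to classify polarized varieties by their $\Delta$-genus.
His classification deals with $\Delta\le2$, and his very ampleness criterion for $d>2\Delta$ requires a ladder,
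which he constructs when the base locus of $|L|$ is finite (cf.~\cite{fujita}).
For arbitrary $\Delta$, varieties of large degree have been studied when $L$ is very ample or globally generated
(cf.~\cite{horowitz}, \cite{ionescu}, \cite{KNS}, \cite{andreatta} and \cite{CDM}), and they are uniruled.
This is no longer true for ample line bundles. For instance, the canonically polarized $3$-folds
of \cite{kobayashi} and \cite{chenhu} satisfy $d=4\Delta-2$, and their canonical systems have a base curve.

We treat Fujita's problem in large degree, for all $n$ and $\Delta$ and with no assumption on the base locus.
To our knowledge, no structure theorem in this generality was available for $\Delta\ge3$.
A \emph{pencil} on $X$ is a dominant rational map to a smooth curve with irreducible general fiber.
Its \emph{degree} is $L^{n-1}F$, where $F$ is a general fiber on a smooth model on which the map is a morphism.
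This is a positive integer, independent of the model.
We begin with examples, which show what a general statement has to allow for.

\begin{thm}\label{thm:example}
Fix $n\ge2$.
\begin{enumerate}[\upshape (a)]
\item For every integer $m\ge1$ there is a polarized $n$-fold with $d=m^2$ and $h^0(L)=\frac12(d+3\sqrt d)+n-1$,
      on which every pencil has degree at least $\sqrt d$.
\item For all integers $\delta\ge1$ and $t>2\delta$ there is a polarized $n$-fold with $d=2\delta t$,
      with a pencil of degree $\delta$ and with $h^0(L)=\frac d2+\frac d{2\delta}+\delta+n-1$.
      For $\delta=2$ it satisfies $d=4\Delta+4$ and has no pencil of degree one.
\item For all integers $1\le r\le n-1$, $c\ge1$ and $d\ge nc$ there is a smooth polarized $n$-fold
      of degree $d$ with $\Delta=r(c+1)$ such that the base locus of $|L|$ has dimension $r$.
\end{enumerate}
\end{thm}

By (c), for each $\Delta\ge2$ base loci of positive dimension occur in arbitrarily large degree.
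Nevertheless the bounds suggested by (a) and (b), where $L$ is very ample, hold in general.

\begin{thm}\label{thm:pencil}
Let $L$ be a nef and big line bundle of degree $d$ on a variety $X$ of dimension $n\ge2$. Assume that
\begin{align}\label{eq:hypothesis}
h^0(X,L)>\frac{d+3\sqrt d}{2}+n-1.
\end{align}
\begin{enumerate}[\upshape (a)]
\item There is a pencil on $X$ of degree $\delta<\frac12\sqrt d$. Every other pencil has degree greater than $\sqrt d$.
\item We have $h^0(X,L)\le\frac d2+\frac d{2\delta}+\delta+n-1$, that is, $2\delta\Delta\ge(\delta-1)(d-2\delta)$.
\item If $X$ is smooth and $L$ is ample, then the pencil is a morphism.
\end{enumerate}
\end{thm}

When $|L|$ is base point free, Theorem~\ref{thm:pencil} follows from known methods:
those of \cite{reid} and \cite{xiao} on surfaces, and those of \cite{reider}, \cite{serrano} and \cite{paoletti}
for extending a pencil from a divisor.
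In general these methods only give a pencil which has small degree with respect to the movable part of $|L|$.
Its degree with respect to $L$ may be larger, and then the term $\frac d{2\delta}$ in (b) becomes smaller.
The new point is Lemma~\ref{lem:monotone}. It shows that, because the degrees involved are integers,
the fixed part always contributes enough to $L^n$ to make up for this loss.

For a vector bundle $\E$ on a curve, put $\Delta(\E):=\operatorname{rk}\E+\deg\E-h^0(\E)$.

\begin{thm}\label{thm:classification}
Let $L$ be a nef and big line bundle on a variety $X$ of dimension $n\ge2$ with $d>4\Delta+4$.
Then either $(d,\Delta)=(9,1)$, or $X$ carries a unique pencil of degree one.

Assume moreover that $X$ is smooth, that $L$ is ample and that $(X,L)\not\cong(\PP^2,\O(3))$.
Then there is a flat morphism $f\colon X\to B$ onto a smooth curve all of whose fibers are integral of degree one.
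Let $\E\subseteq f_*L$ be the saturation of the subsheaf generated by $H^0(X,L)$, and put $r:=n-\operatorname{rk}\E$.
Then $g(B)\le\Delta(\E)$ and one of the following holds.
\begin{enumerate}[\upshape (a)]
\item We have $r=0$, $(X,L)\cong(\PP_B(\E),\O(1))$ and $\Delta=\Delta(\E)$.
\item We have $r\ge1$. The zero scheme $W$ of $f^*\E\to L$ is an integral local complete intersection of dimension $r$,
      flat over $B$ with integral fibers of degree one.
      It is the base scheme of $|L|$ outside finitely many fibers of $f$.
      With $\ell:=L^rW\ge1$ we have
      $$d=\deg\E+\ell,\qquad \Delta=r+\ell+\Delta(\E).$$
      Every fiber of $f$ has $\Delta$-genus at most $r$, and $r\le\Delta-1$.
\end{enumerate}
\end{thm}

The bound $4\Delta+4$ in the first assertion is optimal in every dimension by Theorem~\ref{thm:example}~(b),
and every $1\le r\le n-1$ occurs by Theorem~\ref{thm:example}~(c).
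Theorem~\ref{thm:classification} reduces Fujita's problem for manifolds with $d>4\Delta+4$ to one-parameter families
of varieties of degree one and smaller $\Delta$-genus.
We do not list these varieties of degree one, which belong to the range $d\le4\Delta+4$.
The classification in that range remains open.

\section{Examples}
This section contains the proof of Theorem~\ref{thm:example}.

Let $T$ be a smooth surface, embedded in a projectively normal way by a line bundle $A$.
Let $X$ be the $n$-dimensional cone over $T$ (so $X=T$ if $n=2$) and let $L=\O_X(1)$.
Then $X$ is normal and is resolved by $p\colon\PP_T(A\oplus\O_T^{\,n-2})\to T$, on which $L$ is the tautological bundle. Thus
$$d=A^2,\qquad h^0(X,L)=h^0(T,A)+n-2,\qquad L^{n-1}p^*G=AG\quad\text{for } G\in\operatorname{Pic}(T).$$

For (a), take $(T,A)=(\PP^2,\O(m))$. Then $d=m^2$ and $h^0(L)=\binom{m+2}{2}+n-2$.
The Picard group of the resolution is generated by $L$ and $p^*\O(1)$,
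so the degree of any pencil is a positive multiple of $m$.

For (b), take $(T,A)=(\PP^1\times\PP^1,\O(\delta,t))$. Then $d=2\delta t$ and $h^0(L)=(\delta+1)(t+1)+n-2$.
One of the rulings of $T$ gives a pencil of degree $\delta$,
and every other pencil has degree at least $t$ by Lemma~\ref{lem:two} below.
For $\delta=2$ we get $d=4t$ and $\Delta=t-1$.
Note that \eqref{eq:hypothesis} holds in these examples, because $t>2\delta$.

For (c), put $\rho:=n-r$ and choose integers $e_1,\dots,e_\rho\ge0$ with sum $d-nc$.
Let $P\to\PP^1$ be the toric bundle with fiber $\PP(1^\rho,2^r,3^r)$ whose homogeneous coordinates have the classes
$$t_0,t_1\colon F,\qquad x_i\colon H-e_iF\ \ (1\le i\le\rho),\qquad y_1,\dots,y_r\colon 2H,\qquad z_1,\dots,z_r\colon 3H.$$
Here $F$ is the class of a fiber, and $\dim P=n+r$.
The coordinates $x_i,y_j,z_j$ have no common zero, and therefore
\begin{align}\label{eq:toric}
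H^{n+r-1}F=6^{-r},\qquad H^{n+r}=6^{-r}\sum_i e_i.
\end{align}
The system $|6H|$ is base point free, because it contains $y_j^3$, $z_j^2$, $x_i^6t_0^{6e_i}$ and $x_i^6t_1^{6e_i}$.
It is ample on the fibers. Let $X$ be the intersection of $r$ general members of $|6H|$.

Outside the loci $\{x=z=0\}$ and $\{x=y=0\}$, the variety $P$ is smooth and $H$ is Cartier.
Both loci are isomorphic to $\PP^1\times\PP^{r-1}$.
The equations of $X$ restrict there to $r$ general forms on $\PP^{r-1}$, independent of $t_0$ and $t_1$.
So $X$ misses both loci, and it is a smooth irreducible $n$-fold by Bertini's theorem.
Since $H$ is nef and relatively ample, $L:=(H+cF)|_X$ is an ample line bundle.
By \eqref{eq:toric} we have $L^{n-1}F=1$ and $L^n=d$.

Each fiber of $f\colon X\to\PP^1$ is a weighted complete intersection of positive dimension.
Its coordinate ring has depth at least $2$, so $x_1,\dots,x_\rho$ form a basis of the sections of $L$ on it. Hence
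$$f_*L=\bigoplus_i\O_{\PP^1}(e_i+c),\qquad h^0(X,L)=d-nc+\rho(c+1),\qquad \Delta=r(c+1).$$
The base locus of $|L|$ is $X\cap\{x=0\}$, which has dimension $r$. This proves Theorem~\ref{thm:example}.

\section{Pencils of small degree}
The aim of this section is Theorem~\ref{thm:pencil}.
We first find a pencil on the image of the map given by $|L|$, and then estimate its degree on $X$.

\subsection{Intersection numbers}
Let $X$ be a smooth $n$-fold and let $N_1,\dots,N_{n-2}$ be nef classes.
By the Hodge index theorem, the form $\langle A,A'\rangle:=AA'N_1\cdots N_{n-2}$ on $N^1(X)_{\mathbb R}$
has at most one positive eigenvalue. (The nef case is a limit of the ample case.) We use two consequences.
\begin{enumerate}
\item[(H1)] If $\langle A,A\rangle>0$, then $\langle A,A\rangle\langle N,N\rangle\le\langle A,N\rangle^2$ for all $N$.
\item[(H2)] If $\langle F,F\rangle=\langle F,N\rangle=0$ and $F$ is not in the kernel of the form,
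            then $\langle N,N\rangle\le0$.
\end{enumerate}

\begin{lem}\label{lem:two}
Let $L$ be nef and big of degree $d$. If two different pencils have degrees $\delta$ and $\delta'$, then $2\delta\delta'\ge d$.
\end{lem}
\begin{proof}
We may assume that the variety is smooth and that the pencils are morphisms, with general fibers $F$ and $F'$.
Their product has a $2$-dimensional image, so $L^{n-2}FF'\ge1$.
Apply (H1) with $N_1=\dots=N_{n-2}=A=L$ and $N=\delta'F+\delta F'$.
This gives $2\delta\delta'd\le(2\delta\delta')^2$.
\end{proof}

\begin{lem}\label{lem:monotone}
Let $X$ be a smooth $n$-fold and let $F$ be a fiber of a morphism from $X$ onto a smooth curve.
Let $L$ and $M$ be nef line bundles such that $L-M$ is effective. Put
$$a_i:=L^iM^{n-i}\quad(0\le i\le n),\qquad b_i:=L^iM^{n-1-i}F\quad(0\le i\le n-1).$$
\begin{enumerate}[\upshape (a)]
\item Both sequences are nondecreasing.
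\item If $0\le i\le n-2$ and $b_i>0$, then
      $$a_i\Bigl(1+\frac1{b_i}\Bigr)\le a_{i+1}\Bigl(1+\frac1{b_{i+1}}\Bigr).$$
\end{enumerate}
\end{lem}
\begin{proof}
Consecutive terms differ by the intersection of $L-M$ with nef classes. This gives (a).

For (b), write $b=b_i$ and $b'=b_{i+1}$, and consider the form $\langle A,A'\rangle=AA'L^iM^{n-2-i}$.
We have $\langle F,F\rangle=0$, $\langle M,F\rangle=b>0$ and $\langle L,F\rangle=b'$.
So (H2) applies to $N=b'M-bL$ and gives
$$b'^2a_i-2bb'a_{i+1}+b^2a_{i+2}\le0.$$
Since $a_{i+2}\ge a_{i+1}$, we obtain $b'^2a_i\le b(2b'-b)a_{i+1}$. Therefore
$$a_i\,\frac{b+1}{b}\le a_{i+1}\,\frac{(b+1)(2b'-b)}{b'^2}.$$
Finally, $b'(b'+1)-(b+1)(2b'-b)=(b'-b)(b'-b-1)$. This is nonnegative because $b'-b$ is an integer, and (b) follows.
\end{proof}

\subsection{The base point free case}
For a nef and big line bundle $M$ on a smooth variety $Y$ of dimension $k\ge2$, put
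$$D:=M^k,\qquad \beta:=-(K_Y+(k-2)M)M^{k-1}.$$
In this subsection, degrees of pencils are taken with respect to $M$.
The next two lemmas are versions of known results. We give proofs because we need the exact constants.

\begin{lem}[cf.~\cite{reid} and \cite{xiao}]\label{lem:surface}
Assume that $k=2$ and $\beta>3\sqrt D$.
Then $Y$ has a pencil of degree $\mu<\frac12\sqrt D$ such that $\beta\le D/\mu+2\mu$.
\end{lem}
\begin{proof}
Since $K_YM<0$, no smooth model of $Y$ has nef canonical class.
Contracting a $(-1)$-curve of $M$-degree zero changes neither $D$ nor $\beta$, so we may assume that there is no such curve.
Then every $K_Y$-negative extremal ray is generated by a curve $C$ with $-K_YC\in\{1,2,3\}$ and $MC\ge1$.
The ratios $-K_YC/MC$ therefore have a maximum $\tau$, and $K_Y+\tau M$ is nef by the cone theorem.

If the maximum is attained by a $(-1)$-curve, which then has degree $1/\tau$,
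we contract this curve and replace $M$ by its push-forward.
The class $K_Y+\tau M$ descends to a nef class. So on the new surface the extremal curves again have positive degree,
and the new maximum is at most $\tau$.
We repeat this until we reach a pair $(Y_0,M_0)$ whose maximum $\tau_0$ is attained by a line in $Y_0=\PP^2$
or by a fiber of a $\PP^1$-bundle structure on $Y_0$.

The degrees $m_j$ of the contracted curves satisfy $0<m_j\le1/\tau_0$, and
\begin{align}\label{eq:blowup}
D=M_0^2-\sum_jm_j^2,\qquad \beta=-K_{Y_0}M_0-\sum_jm_j.
\end{align}
It follows that
\begin{align}\label{eq:tau}
\tau_0D-\beta=(K_{Y_0}+\tau_0M_0)M_0+\sum_jm_j(1-\tau_0m_j)\ge0.
\end{align}
If $(Y_0,M_0)=(\PP^2,\O(e))$, then $\tau_0=3/e$ and $e\ge\sqrt D$.
So \eqref{eq:tau} gives $\beta\le3\sqrt D$, contrary to the assumption.

Hence $Y_0$ is a $\PP^1$-bundle over a curve of some genus $q$. Let $\mu$ be the degree of its fibers.
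Then $\tau_0=2/\mu$, and \eqref{eq:tau} gives $\mu<\frac23\sqrt D$.
The class $K_{Y_0}+\frac2\mu M_0$ is numerically a multiple of a fiber, so its square is zero.
As $K_{Y_0}^2=8(1-q)$, this means that $-K_{Y_0}M_0=M_0^2/\mu+2\mu(1-q)$. By \eqref{eq:blowup},
$$\beta=\frac D\mu+2\mu(1-q)-\sum_jm_j\Bigl(1-\frac{m_j}\mu\Bigr)\le\frac D\mu+2\mu.$$
Now $\beta>3\sqrt D$ yields $(\sqrt D-\mu)(\sqrt D-2\mu)>0$, and so $\mu<\frac12\sqrt D$.
\end{proof}

\begin{lem}[cf.~\cite{reider}, \cite{serrano} and \cite{paoletti}]\label{lem:extension}
Assume that $k\ge3$ and let $S\in|M|$ be smooth and irreducible.
If $S$ has a pencil of degree $\mu<\frac12\sqrt D$, then $Y$ has a pencil of degree at most $\mu$.
\end{lem}
\begin{proof}
Let $B$ be the base of the pencil on $S$.

Suppose first that $g(B)\ge1$. Then the pencil is a morphism $a\colon S\to B$.
By Kawamata--Viehweg vanishing, $H^1(Y,\O_Y)\cong H^1(S,\O_S)$,
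so $\operatorname{Alb}(S)\to\operatorname{Alb}(Y)$ is an isogeny.
Hence there is a morphism $u\colon Y\to J(B)$ such that $u|_S$ is the composite of $a$ and a finite map $B\to J(B)$.
For $\Theta$ very ample on $J(B)$ we have
$$(u^*\Theta)^2M^{k-2}=(u^*\Theta|_S)^2(M|_S)^{k-3}=0.$$
Since $M$ is nef and big, $u(Y)$ must be a curve. Let $Y\to B'$ be the Stein factorization of $u$.
Its restriction to $S$ factors through a finite map $B\to B'$.
A general fiber $F$ of $Y\to B'$ has dimension at least $2$ and $M|_F$ is nef and big.
So $H^1(F,-M|_F)=0$ and $F\cap S$ is connected. Thus $F\cap S$ is a single fiber of $a$, and $M^{k-1}F=\mu$.

Suppose now that $B=\PP^1$. The pencil is given by two independent sections $u_1,u_2$ of a line bundle $A$ on $S$
with no common divisorial zeros. Let $\mathcal F$ be the kernel of $(u_1,u_2)\colon\O_Y^{\,2}\to A$.
The cokernel is supported in codimension at least $3$ in $Y$.
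So $c_1(\mathcal F)=-M$, and $c_2(\mathcal F)$ is the class in $Y$ of a member of $|A|$.

Fix an ample divisor $H_0$ and put $H=M+\varepsilon H_0$ with $\varepsilon>0$ rational. Write
$$\langle N,N'\rangle=NN'H^{k-2},\qquad D_\varepsilon=\langle M,M\rangle,\qquad \mu_\varepsilon=c_2(\mathcal F)H^{k-2}\ge\mu.$$
Since $4\mu^2<D$, we can choose $\varepsilon$ so small that
\begin{align}\label{eq:epsilon}
\mu_\varepsilon+4\mu_\varepsilon^2/D_\varepsilon<\mu+1.
\end{align}
In particular $4\mu_\varepsilon\le4\mu_\varepsilon^2<D_\varepsilon$.
Bogomolov's inequality says that $(4c_2-c_1^2)H^{k-2}\ge0$ for a torsion free sheaf of rank $2$
which is slope semistable with respect to $H$ (see \cite[Theorem~7.3.1]{HL}).
So $\mathcal F$ is not semistable, and there is an exact sequence
$$0\to\mathcal I_1(-G)\to\mathcal F\to\mathcal I_2(G-M)\to0,\qquad \langle M-2G,H\rangle>0,$$
where $\mathcal I_1$ and $\mathcal I_2$ are ideals of subschemes of codimension at least $2$.
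The inclusion $\mathcal I_1(-G)\to\O_Y^{\,2}$ is given by sections $s_1,s_2\in H^0(Y,G)$, not both zero, with
\begin{align}\label{eq:relation}
s_1u_1+s_2u_2=0\quad\text{on } S.
\end{align}

Put $x=\langle G,M\rangle\ge0$ and $y=\langle G,G\rangle$.
Computing $c_2(\mathcal F)$ from the exact sequence, we find $x-y\le\mu_\varepsilon$.
So $\langle M-2G,M-2G\rangle\ge D_\varepsilon-4\mu_\varepsilon>0$.
Thus $M-2G$ and $M$ lie in the same component of the cone of classes with positive square, namely the one containing $H$.
Hence $\langle M-2G,M\rangle>0$, that is, $x<D_\varepsilon/2$. By (H1),
$$x\le\mu_\varepsilon+y\le\mu_\varepsilon+x^2/D_\varepsilon\le\mu_\varepsilon+x/2.$$
This gives first $x\le2\mu_\varepsilon$, and then $x<\mu+1$ by \eqref{eq:epsilon}.
As $G$ is effective, the integer $GM^{k-1}$ is at most $x$. So $GM^{k-1}\le\mu$.

If $s_1$ and $s_2$ were constant multiples of one section, this section would vanish on $S$ by \eqref{eq:relation}.
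Then $G-M$ would be effective and $x\ge D_\varepsilon$, which is false.
So $s_1/s_2$ is not constant. After resolving this map and taking its Stein factorization,
we obtain a pencil of degree at most $GM^{k-1}\le\mu$.
\end{proof}

\begin{prop}\label{prop:free}
Assume that $k\ge2$, that $|M|$ is base point free and that $\beta>3\sqrt D$.
Then $Y$ has a pencil of degree $\mu<\frac12\sqrt D$ such that $\beta\le D/\mu+2\mu$.
\end{prop}
\begin{proof}
We use induction on $k$, starting from Lemma~\ref{lem:surface}.
For $k\ge3$, a general $S\in|M|$ is smooth and irreducible,
and by adjunction $(S,M|_S)$ has the same invariants $D$ and $\beta$.
We apply Lemma~\ref{lem:extension} to the pencil on $S$ given by induction.
The inequality for $\beta$ is preserved, because $D/x+2x$ is decreasing for $0<x<\frac12\sqrt D$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:pencil}}
For (a) and (b) we may replace $X$ by any higher birational model,
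since this preserves $d$ and the degrees of pencils, and does not decrease $h:=h^0(X,L)$.
So we assume that $X$ is smooth and that the movable part $|M|$ of $|L|$ is base point free.
Let $\phi\colon X\to\Sigma\subseteq\PP^{h-1}$ be the induced morphism onto its image. Put
$$k:=\dim\Sigma\ge1,\qquad D:=\deg\Sigma\ge h-k,\qquad a_i:=L^iM^{n-i}.$$
The $a_i$ are nondecreasing because $L-M$ is effective.
The first step is the one used for canonical maps of $3$-folds in \cite[Section~3]{kobayashi} and \cite[Section~3]{chenhu}.

\begin{lem}\label{lem:fiber}
A general fiber $\Phi$ of $\phi$ is irreducible and $L^{n-k}\Phi=1$. In particular $a_{n-k}=D\le d$.
\end{lem}
\begin{proof}
We have $d\ge a_{n-k}=D\cdot L^{n-k}\Phi$.
If $L^{n-k}\Phi\ge2$, then $h\le D+k\le\frac d2+n$, which contradicts \eqref{eq:hypothesis}.
On the other hand $L$ is nef and big on every component of $\Phi$, so every component contributes at least $1$.
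\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pencil}]
If $k=1$, then $\phi$ induces a pencil of degree $\delta=1$ by Lemma~\ref{lem:fiber}, and $h\le d+1$. This gives (b).
Together with \eqref{eq:hypothesis} it also gives $\sqrt d>3$, so $\delta<\frac12\sqrt d$.

Now let $k\ge2$ and put $s:=h-k+1$. By \eqref{eq:hypothesis},
\begin{align}\label{eq:lower}
2s>d+3\sqrt d\ge D+3\sqrt D.
\end{align}
Let $Y\to\Sigma$ be a resolution and let $M_Y$ be the pull-back of $\O_\Sigma(1)$.
The intersection of $k-1$ general members of $|M_Y|$ is a smooth irreducible curve $C$, of genus $g$ say.
We have $\deg M_Y|_C=D$ and $h^0(C,M_Y|_C)\ge s>\frac D2+1$.
By Clifford's theorem $M_Y|_C$ is nonspecial, so $s\le D+1-g$.
The invariant $\beta$ of $(Y,M_Y)$ equals $D+2-2g$ by adjunction. Thus $2s\le D+\beta$, and $\beta>3\sqrt D$ by \eqref{eq:lower}.
Proposition~\ref{prop:free} gives a pencil on $Y$ whose degree $\mu$ with respect to $M_Y$ satisfies
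\begin{align}\label{eq:image}
\mu<\tfrac12\sqrt D,\qquad 2s\le D\Bigl(1+\frac1\mu\Bigr)+2\mu.
\end{align}

After blowing up $Y$ and $X$, we may assume that this pencil is a morphism $Y\to B$ and that $\phi$ factors through $Y$.
By Lemma~\ref{lem:fiber} the field $\CC(Y)$ is algebraically closed in $\CC(X)$, so $X\to B$ is a pencil.
Let $F$ be its general fiber and let $\delta=L^{n-1}F$ be its degree.
In the notation of Lemma~\ref{lem:monotone} we have
$$a_{n-k}=D,\qquad b_{n-k}=\mu\cdot L^{n-k}\Phi=\mu,\qquad a_{n-1}\le d,\qquad b_{n-1}=\delta\ge\mu.$$
Applying Lemma~\ref{lem:monotone}~(b) for $i=n-k,\dots,n-2$, we get $D(1+\frac1\mu)\le d(1+\frac1\delta)$.
So \eqref{eq:image} yields
\begin{align}\label{eq:upper}
2s\le d+\frac d\delta+2\mu.
\end{align}
Since $\mu\le\delta$ and $h\le s+n-1$, this proves (b).
Since $2\mu<\sqrt d$, the inequalities \eqref{eq:lower} and \eqref{eq:upper} give $d/\delta>2\sqrt d$,
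that is, $\delta<\frac12\sqrt d$.

For any $k$, the second assertion of (a) now follows from Lemma~\ref{lem:two}.

For (c), we return to the given smooth $X$ with $L$ ample.
A rational map from $X$ to a curve of positive genus is a morphism.
If the base is $\PP^1$, the pencil is a linear system of divisors $F$ without fixed component, with $L^{n-1}F=\delta$.
If it had base points, two general members would meet in a nonzero effective cycle of codimension $2$, so $L^{n-2}F^2\ge1$.
Then (H1) would give $d\le\delta^2$, which contradicts (a).
\end{proof}

\section{Classification}
It remains to prove Theorem~\ref{thm:classification}.
We start with its first assertion, and then study the sections of $L$ on the fibers.

\begin{prop}\label{prop:one}
Let $L$ be nef and big with $d>4\Delta+4$ and $(d,\Delta)\ne(9,1)$.
Then \eqref{eq:hypothesis} holds, and the pencil in Theorem~\ref{thm:pencil} has degree one.
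\end{prop}
\begin{proof}
The inequality $d\ge4\Delta+5$ can be written as
\begin{align}\label{eq:many}
h^0(X,L)\ge\frac{3d+5}4+n=\frac{d+3\sqrt d}2+n-1+\frac{(\sqrt d-3)^2}4.
\end{align}
So \eqref{eq:hypothesis} holds unless $d=4\Delta+5=9$. Suppose that $\delta\ge2$.
The function $\frac d{2x}+x$ is decreasing for $0<x<\frac12\sqrt d$.
So Theorem~\ref{thm:pencil}~(b) gives $h^0(X,L)\le\frac{3d}4+n+1$, which contradicts \eqref{eq:many}.
\end{proof}

\begin{lem}\label{lem:degreeone}
Let $V$ be a Cohen--Macaulay variety of dimension $m\ge1$ and let $L$ be ample on $V$ with $L^m=1$.
Assume that $H^i(V,-jL)=0$ for $i<m$ and $j>0$. Let $s_1,\dots,s_\rho\in H^0(V,L)$ be linearly independent.
\begin{enumerate}[\upshape (a)]
\item If $\rho\le m$, then their common zero scheme is integral, of codimension $\rho$ and of degree one.
\item If $\rho>m$, then $\rho=m+1$ and $(V,L)\cong(\PP^m,\O(1))$.
\end{enumerate}
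\end{lem}
\begin{proof}
Let $V_j$ be the zero scheme of $s_1,\dots,s_j$, so that $V_0=V$.
Assume that $j<\rho$, that $j\le m$ and that $V_j$ is integral of codimension $j$ and degree one.
The Koszul complex of $s_1,\dots,s_j$ resolves the ideal of $V_j$.
Since $H^i(V,-iL)=0$ for $1\le i\le j-1$, the sections of $L$ vanishing on $V_j$ are spanned by $s_1,\dots,s_j$.
Hence $s_{j+1}$ does not vanish identically on $V_j$.

If $j<m$, then $V_{j+1}$ is a Cartier divisor of degree one on $V_j$.
As $L$ is ample, it is irreducible and generically reduced. It is also Cohen--Macaulay, hence integral.
This proves (a) by induction.
If $j=m$, then $V_m$ is a reduced point, so $s_1,\dots,s_{m+1}$ have no common zero.
They define a finite morphism $V\to\PP^m$ of degree one, which is an isomorphism. This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
The first assertion follows from Proposition~\ref{prop:one} and Theorem~\ref{thm:pencil}~(a).

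Now let $X$ be smooth and let $L$ be ample.
By Fujita's classification \cite[\S6 and \S8]{fujita}, the only polarized manifold of dimension at least $2$
with $(d,\Delta)=(9,1)$ is $(\PP^2,\O(3))$, which we have excluded.
So Proposition~\ref{prop:one} and Theorem~\ref{thm:pencil}~(c) give a morphism $f\colon X\to B$ with fibers of degree one.
It is flat because $B$ is a smooth curve.
Each fiber $X_b$ is an effective divisor of degree one on $X$, so it is integral and Cohen--Macaulay.
For $j>0$ both $jL$ and $jL+X_b$ are ample.
By Kodaira vanishing and the restriction sequence, $H^i(X_b,-jL)=0$ for $i<n-1$.
Thus Lemma~\ref{lem:degreeone} applies to every fiber.

Put $\rho=\operatorname{rk}\E=n-r$. By construction $H^0(B,\E)=H^0(X,L)$, and $\E$ is a subbundle of $f_*L$.
The base change map $f_*L\otimes\CC(b)\to H^0(X_b,L)$ is injective, since $B$ is a smooth curve.
So $\E$ gives $\rho$ linearly independent sections of $L$ on every fiber.
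By Lemma~\ref{lem:degreeone} we have $\rho\le n$.

If $\rho=n$, then $f^*\E\to L$ is surjective by Lemma~\ref{lem:degreeone}~(b).
The induced morphism $X\to\PP_B(\E)$ is an isomorphism on every fiber, hence an isomorphism.
Then $d=\deg\E$ and $\Delta=\Delta(\E)$. This is case (a).

If $\rho<n$, then $W$ is locally defined by $\rho$ equations.
By Lemma~\ref{lem:degreeone}~(a) they form a regular sequence on every fiber,
and every $W\cap X_b$ is integral of dimension $r-1$ and degree one.
So $W$ is a local complete intersection which is flat over $B$, and it is integral of dimension $r$.
It is the base scheme of $|L|$ over the open set where $\E$ is generated by its global sections.
Denoting by $F$ the class of a fiber, we have
$$\ell=L^r\,c_\rho(f^*\E^\vee\otimes L)=L^n-(\deg\E)L^{n-1}F=d-\deg\E.$$
Hence $\Delta=n+d-h^0(\E)=r+\ell+\Delta(\E)$.
Each fiber has $\Delta$-genus at most $(n-1)+1-\rho=r$.

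Finally we bound $g(B)$. Let $\E_0\subseteq\E$ be the subsheaf generated by $H^0(B,\E)$.
It is a globally generated bundle of rank $\rho$, and $\deg\E_0\le\deg\E\le d$ in both cases.
Taking $\rho-1$ general sections, we get an exact sequence
$$0\to\O_B^{\,\rho-1}\to\E_0\to\det\E_0\to0.$$
So $h^0(\E)\le\rho-1+h^0(\det\E_0)$.
If $\det\E_0$ were special, Clifford's theorem would give $h^0(X,L)\le n+\frac d2$, contrary to \eqref{eq:many}.
Therefore $h^0(\E)\le\rho+\deg\E-g(B)$, that is, $g(B)\le\Delta(\E)$.
In particular $\Delta(\E)\ge0$, and so $r\le\Delta-1$ in case (b).
\end{proof}

\begin{rem}
If $B=\PP^1$, then $\E$ is globally generated. So $\Delta(\E)=0$, and in case (b) the base scheme of $|L|$ is exactly $W$.
If $r=1$, then $W$ is a section of $f$.
For example, a polarized manifold with $\Delta=3$ and $d\ge17$ is either a scroll over a curve of genus at most $3$,
or it is as in (b) with $(r,\ell,g(B))$ equal to $(1,2,0)$, $(1,1,1)$ or $(2,1,0)$.
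The manifolds of Section~2 realize all the triples $(r,rc,0)$. We do not determine which other triples occur.
\end{rem}

\begin{thebibliography}{99}
\bibitem{andreatta} M.~Andreatta, \emph{Minimal model program with scaling and adjunction theory}, arXiv:1107.4878.
\bibitem{chenhu} Y.~Chen and Y.~Hu, \emph{On canonically polarized Gorenstein $3$-folds satisfying the Noether equality}, Math. Res. Lett. 24 (2017).
\bibitem{CDM} C.~Ciliberto, T.~Dedieu and M.~Mendes Lopes, \emph{On surfaces of high degree with respect to the sectional genus}, arXiv:2503.22299.
\bibitem{fujita} T.~Fujita, \emph{Classification theories of polarized varieties}, London Math. Soc. Lecture Note Ser. 155, Cambridge Univ. Press, 1990.
\bibitem{hartshorne} R.~Hartshorne, \emph{Curves with high self-intersection on algebraic surfaces}, Publ. Math. IH\'ES 36 (1969), 111--125.
\bibitem{horowitz} T.~Horowitz, \emph{Varieties of low $\Delta$-genus}, Duke Math. J. 50 (1983), 667--683.
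\bibitem{HL} D.~Huybrechts and M.~Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge Univ. Press, 2010.
\bibitem{ionescu} P.~Ionescu, \emph{On varieties whose degree is small with respect to codimension}, Math. Ann. 271 (1985), 339--348.
\bibitem{KNS} A.~L.~Knutsen, C.~Novelli and A.~Sarti, \emph{On varieties that are uniruled by lines}, Compos. Math. 142 (2006), 889--906.
\bibitem{kobayashi} M.~Kobayashi, \emph{On Noether's inequality for threefolds}, J. Math. Soc. Japan 44 (1992), 145--156.
\bibitem{paoletti} R.~Paoletti, \emph{Free pencils on divisors}, Math. Ann. 303 (1995), 109--123.
\bibitem{reid} M.~Reid, \emph{Surfaces of small degree}, Math. Ann. 275 (1986), 71--80.
\bibitem{reider} I.~Reider, \emph{Vector bundles of rank $2$ and linear systems on algebraic surfaces}, Ann. of Math. 127 (1988), 309--316.
\bibitem{serrano} F.~Serrano, \emph{Extension of morphisms defined on a divisor}, Math. Ann. 277 (1987), 395--413.
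\bibitem{xiao} G.~Xiao, \emph{Hyperelliptic surfaces of general type with $K^2<4\chi$}, Manuscripta Math. 57 (1987), 125--148.
\end{thebibliography}
\end{document}
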